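\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{conjectureY}{Yau's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ty}{\tilde y}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Yau's conjecture for dihedral minimal surfaces]{Yau's conjecture for dihedral minimal surfaces\\ with stable fundamental pieces}
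\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed embedded minimal surface of the round three-sphere which is invariant under a dihedral group of reflections. Suppose that the mirrors cut $\Sigma$ into stable pieces, and that $\Sigma$ stays at distance at least $\arcsin\frac35$ from their common axis. We prove that $\lambda_1(\Sigma)=2$ and that the coordinate functions span the first eigenspace. There is no asymptotic parameter, and no restriction on the genus, the area, the number of layers or the shape of the necks. The class contains the stacked Clifford tori of Wiygul, whose first eigenspace is thereby determined. The proof treats an angle in the sphere as a time variable, for which the flux of a Killing field is a conserved mass, and deduces the sharp Poincar\'e inequality from an interaction identity for pairs of points. The same identity shows that rotational minimal hypersurfaces of every dimension satisfy the sharp inequality once their sheets are joined along their intersections.
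\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Yau's conjecture}
On a closed minimal hypersurface $\Sigma^n\subset\bS^{n+1}$ the coordinate functions are Laplace eigenfunctions with eigenvalue $n$ \cite{Takahashi}. The first positive eigenvalue $\lambda_1(\Sigma)$ is therefore at most $n$, and Problem 100 of \cite{Yau} predicts that nothing lies below $n$ in the embedded case.

\begin{conjectureY}
Every closed embedded minimal hypersurface $\Sigma^n\subset\bS^{n+1}$ has $\lambda_1(\Sigma)=n$.
\end{conjectureY}

Kusner and Wang \cite{KW} conjecture in addition that the first eigenspace consists of the coordinate functions. Choi and Wang \cite{ChoiWang} proved $\lambda_1\ge n/2$; see \cite{DSS,Zhao} for improvements depending on the curvature. Equality is known for isoparametric hypersurfaces \cite{TangYan} and, by a recent theorem of Chen \cite{Chen}, whenever the scalar curvature is constant. In $\bS^3$ that hypothesis leaves only the equator and the Clifford torus.

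\subsection{Mirrors and layers}
For surfaces of higher genus, most verifications begin with the observation of Choe and Soret \cite{ChoeSoret} that an eigenfunction with eigenvalue below $2$ inherits every reflection symmetry of the surface. The invariant functions must then be dealt with. Nodal arguments do this when the fundamental piece is combinatorially simple, as for the surfaces of Lawson and of Karcher, Pinkall and Sterling \cite{ChoeSoret}; see also \cite{KusnerMcGrath}. Kapouleas and McGrath \cite{KM} treat doublings by asymptotic analysis. Surfaces with $\lambda_1=2$ are also produced directly, by eigenvalue optimisation, in \cite{KKMS}.

Surfaces with many layers are more delicate, because a function can vary slowly from one layer to the next. Pigazzini \cite{Pigazzini} proved $\lambda_1=2$ for the stacked Clifford tori of Wiygul \cite{Wiygul}, for each fixed number of layers and sufficiently many necks. His proof computes the conductance of the necks from the balancing conditions of the construction, and finds that it exactly compensates for the small spectral gap of a long chain. We show that such a compensation follows from the minimal surface equation itself, without any description of the layers or the necks.

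\subsection{Results}
Write $\bS^3=\{(z_1,z_2)\in\bC^2:|z_1|^2+|z_2|^2=1\}$. For $k\ge1$ let $\cG_k$ be the group generated by the reflections $(z_1,z_2)\mapsto(e^{2\pi ij/k}\bar z_1,z_2)$, $0\le j<k$. Its \emph{mirrors} are $k$ great spheres containing the \emph{axis} $\{z_1=0\}$. A compact minimal surface with boundary is \emph{stable} if the first Dirichlet eigenvalue of $-\Delta-|A|^2-2$ is nonnegative.

\begin{theoremA}
Let $\Sigma\subset\bS^3$ be a closed embedded $\cG_k$-invariant minimal surface. Assume that
\begin{enumerate}
\item[(i)] the mirrors cut $\Sigma$ into stable pieces;
\item[(ii)] $|z_2|\le\frac45$ on $\Sigma$, that is, $\Sigma$ has distance at least $\arcsin\frac35$ from the axis.
\end{enumerate}
Then $\lambda_1(\Sigma)=2$, and the first eigenspace is spanned by the four coordinate functions.
\end{theoremA}

The Clifford torus is $\{|z_2|=1/\sqrt2\}$, so (ii) holds in a fixed neighbourhood of it and in the whole of one of the solid tori that it bounds. Wiygul's surfaces satisfy both hypotheses (Corollary \ref{cor:wiygul}). This recovers the equality $\lambda_1=2$ of \cite{Pigazzini} and answers the question on the first eigenspace raised at the end of that paper.

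The analytic content of Theorem A is an inequality which needs neither symmetry nor embeddedness. Write $z_2=re^{i\theta}$.

\begin{theoremB}
Let $M\to\bS^3$ be a minimal immersion of a closed surface on which $r\le\frac45$. Let $u=\varphi(z_2)$, where $\varphi$ is smooth and vanishes near $0$. Then
\[
\int_M|\nabla u|^2\ \ge\ 2\int_M u^2\qquad\text{whenever}\qquad\int_M u\,r|\nabla\theta|^2=0 .
\]
\end{theoremB}

For rotational hypersurfaces no condition like (ii) is required. Write $\bS^{n+1}\subset\bR^n\times\bC$ with coordinates $(z_1,z_2)$, and let $O(n)$ act on $z_1$.

\begin{theoremC}
Let $n\ge2$, and let $M$ be a finite union of closed immersed minimal hypersurfaces of $\bS^{n+1}$, each obtained by rotating under $O(n)$ a closed curve of the disc $\{|z_2|<1\}$. Then every $u\in C^\infty(\bS^{n+1})$ with $\int_Mu=0$ satisfies $\int_M|\nabla u|^2\ge n\int_Mu^2$.
\end{theoremC}

These are the hypersurfaces of Otsuki \cite{Otsuki}. Regarded as abstract manifolds they can violate the inequality: for $n=2$ all of them except the Clifford torus have $\lambda_1<2$, by \cite{MontielRos}. Theorem C says that the sharp constant is restored as soon as the test function takes a single value at each self-intersection point.

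We do not prove Yau's conjecture in general. Hypothesis (ii) excludes surfaces that meet the axis, such as those of Lawson, and Section \ref{sec:remarks} explains why the present method needs some hypothesis of this kind.

\subsection{Method}
Hypothesis (i) makes every $\cG_k$-invariant function on $\Sigma$ a function of $z_2$. For such a function we put $u=rv$ and regard $\theta$ as time. The flux of the rotation field $\partial_\theta$ through $\{\theta=\text{const}\}$ does not depend on $\theta$, and it defines a conserved mass distributed along each ray of the $z_2$-disc. The quadratic form of $\Delta+2$ then splits into two parts. One involves the mean of $v$ over a ray and is controlled by Wirtinger's inequality. The other involves the differences of $v$ between two points of the same ray.

The second part is treated by Picone's identity \cite{Picone} on the space of pairs. In a suitable radial coordinate the sheets of $M$ move like particles under a monotone force, so that a concave function of the positions of two particles is a positive supersolution. The pair functional is modelled on the interaction functional of Bony \cite{Bony} for one-dimensional kinetic equations. The argument uses only the first variation formula, and the second fundamental form does not appear. For geodesic networks in $\bS^2$ the analogous inequality is Minkowski's quadratic inequality in its spectral form, for which see \cite{SvH}.

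\subsection{Organisation}
Section \ref{sec:prelim} reduces Theorem A to functions of $z_2$. Section \ref{sec:time} introduces the coordinates, and Section \ref{sec:pair} proves the interaction inequality assuming that a barrier exists. A barrier for $\bS^3$ is constructed in Section \ref{sec:barrier}. The theorems are proved in Section \ref{sec:proof} and applied to the stacked tori in Section \ref{sec:wiygul}. Section \ref{sec:remarks} contains remarks and a problem.

\begin{convention}
Embedded surfaces are smooth and connected; immersed ones may be disconnected. We write $\Delta=\dv\nabla$, $\rho=|z_1|=\sqrt{1-r^2}$, and, on an $n$-dimensional hypersurface,
\[
Q(u)=\int\bigl(|\nabla u|^2-nu^2\bigr)\,dA .
\]
The associated bilinear form is also denoted by $Q$.
\end{convention}

\section{Preliminaries}\label{sec:prelim}

The first lemma is the reflection argument of Choe and Soret \cite{ChoeSoret}, in the orthogonality form used in \cite{Pigazzini}; compare also \cite{KusnerMcGrath}.

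\begin{lemma}\label{lem:reflection}
Let $\Sigma\subset\bS^3$ be a closed embedded $\cG_k$-invariant minimal surface. A first eigenfunction $u$ which is orthogonal to the linear functions is $\cG_k$-invariant.
\end{lemma}

\begin{proof}
Let $\sigma\in\cG_k$ be the reflection in $\{\xi=0\}$, with $\xi$ linear, and suppose that $w=u-u\circ\sigma$ is not zero. Then $w$ is a first eigenfunction, it is orthogonal to $\xi$, and it vanishes on $\{\xi=0\}$. By Courant's theorem $\{w>0\}$ is connected, so it lies on one side of the mirror. Its image $\{w<0\}$ under $\sigma$ lies on the other side. Hence $\int w\xi\neq0$, a contradiction.
\end{proof}

Write $z_1=\rho e^{i\alpha}$, and let $K=\partial_\alpha$ be the Killing field of the rotations of $z_1$. Let $\Sigma$ be as in Theorem A. It misses the axis, so it is not a mirror, and it therefore meets the mirrors orthogonally. The \emph{fundamental piece}
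\[
F=\Sigma\cap\{0\le\alpha\le\pi/k\}
\]
is a compact surface with boundary. It is connected, being homeomorphic to $\Sigma/\cG_k$.

\begin{lemma}\label{lem:graph}
Let $\Sigma$ be as in Theorem A, and suppose that it is not a Clifford torus. Then $z_2$ is injective on $F$, and every smooth $\cG_k$-invariant function on $\Sigma$ has the form $\varphi(z_2)$ with $\varphi$ smooth.
\end{lemma}

\begin{proof}
Let $\nu$ be the unit normal. The Jacobi field $\psi=\langle K,\nu\rangle$ vanishes on $\partial F$. If $\psi\equiv0$, then $\Sigma$ is an embedded minimal torus of revolution, hence a Clifford torus \cite{Brendle}. So $\psi\not\equiv0$, and by stability $\psi$ is a first Dirichlet eigenfunction of $F$. We orient $\Sigma$ so that $\psi>0$ in the interior of $F$. Along $\partial F$ the field $K$ is conormal to $F$. Hopf's lemma gives $K\psi>0$ on the part $\{\alpha=0\}$ of $\partial F$ and $K\psi<0$ on the part $\{\alpha=\pi/k\}$.

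Let $d$ be the signed distance to $\Sigma$, and restrict it to an arc $\{z_2=\text{const},\ 0\le\alpha\le\pi/k\}$. At an interior zero we have $\partial_\alpha d=\psi>0$. At an endpoint which is a zero we have $\partial_\alpha d=0$ and $\partial_\alpha^2d=K\psi$. Thus $d$ is negative just before each of its zeros and positive just after, as far as these points belong to the arc. So $d$ has at most one zero on the arc, and $z_2$ is injective on $F$.

In the interior of $F$ the map $z_2$ is a local diffeomorphism, because $\psi\ne0$. Near a point of $\partial F$ with $\alpha=0$, choose linear coordinates $(\xi_1,\xi_2)$ in the $z_2$-plane so that $\Sigma$ is a graph $\xi_1=h(\alpha,\xi_2)$. Both $h$ and a given invariant function $u$ are even in $\alpha$. By Whitney's theorem \cite{Whitney} they are smooth functions of $(\alpha^2,\xi_2)$. Since $K\psi\ne0$ we have $\partial h/\partial(\alpha^2)\ne0$, so that locally $u$ is a smooth function of $(\xi_1,\xi_2)$. The other mirror is treated in the same way. Injectivity and a partition of unity give $u=\varphi(z_2)$ on $F$, and then on $\Sigma$ by invariance.
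\end{proof}

\section{The angle as a time variable}\label{sec:time}

In this section and the next, $M\to\bS^{n+1}\subset\bR^n\times\bC$ is a minimal immersion of a closed $n$-manifold, $n\ge2$, on which $r\le r_0<1$. On $M_0=\{r>0\}$ put
\[
dm=r^2\,dA,\qquad L=r^{-2}\dv(r^2\nabla\,\cdot\,).
\]
The equation $\Delta z_2+nz_2=0$ is equivalent to
\begin{equation}\label{eq:polar}
L\theta=0,\qquad \Delta r+nr=r|\nabla\theta|^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:ground}
(\Delta+n)(rv)=r\bigl(Lv+|\nabla\theta|^2v\bigr),\qquad
Q(rv)=\int\bigl(|\nabla v|^2-|\nabla\theta|^2v^2\bigr)\,dm,
\end{equation}
the second identity for $v$ with compact support in $M_0$.

Let $f$ be the solution of
\[
(1-r^2)f''-nrf'+nf=0,\qquad f(0)=1,\quad f'(0)=0 .
\]
Differentiating the equation gives $f''=-n\rho^{-n-2}$. We define
\begin{equation}\label{eq:yP}
y=\frac fr,\qquad P=f'+\frac{nr}{\rho^n},\qquad\kappa=nr^3\rho^{n-2}.
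\end{equation}
Then
\begin{equation}\label{eq:derivs}
\frac{dy}{dr}=-\frac1{r^2\rho^n},\qquad \frac{dP}{dy}=-\frac{n(n-1)r^4}{\rho^2}<0 .
\end{equation}
So $y$ maps $(0,r_0]$ decreasingly onto a half-line $I=[y_0,\infty)$, and $ry\to1$ as $r\to0$. From now on we regard $P$ and $\kappa$ as functions of $y$.

Write $r=\sin s$, so that the round metric is $ds^2+r^2d\theta^2+\rho^2g_{\bS^{n-1}}$. Let $\nu_s$ and $\nu_\theta$ be the components of the unit normal along the unit vectors in the directions $s$ and $\theta$. Put
\[
e=1-\nu_s^2-\nu_\theta^2\ge0,\qquad \varepsilon=\frac{e}{r^4\rho^{2n-2}} .
\]
Note that $e\equiv0$ if $M$ is rotational.

\begin{lemma}\label{lem:motion}
On $M_0$ we have
\begin{equation}\label{eq:motion}
Ly=(P-y)|\nabla\theta|^2-\kappa\varepsilon,
\qquad
\begin{pmatrix}|\nabla\theta|^2&\nabla\theta\cdot\nabla y\\ \nabla\theta\cdot\nabla y&|\nabla y|^2-\varepsilon\end{pmatrix}\ge0 .
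\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=r^2|\nabla\theta|^2=1-\nu_\theta^2$. Then $|\nabla s|^2=1-\nu_s^2=1+e-\tau$. The ambient Hessian of $f$ has the eigenvalue $\rho^2f''-rf'$ in the direction $s$, the eigenvalue $\rho^2f'/r$ in the direction $\theta$, and the eigenvalue $-rf'$ along $\bS^{n-1}$. By minimality,
\[
\Delta f=(1+e-\tau)(\rho^2f''-rf')+\tau\rho^2f'/r-(n-1-e)\,rf' .
\]
With the equation for $f$ this becomes
\[
\Delta f+nf=e\rho^2f''+\tau\bigl(f'/r-\rho^2f''\bigr)=-ne\rho^{-n}+\tau P/r .
\]
The first assertion now follows from \eqref{eq:ground}. For the second, $\nabla y=-r^{-2}\rho^{1-n}\nabla s$. The matrix in \eqref{eq:motion} is therefore congruent to
\[
\begin{pmatrix}1-\nu_\theta^2&-\nu_s\nu_\theta\\-\nu_s\nu_\theta&1-\nu_s^2-e\end{pmatrix}
=\begin{pmatrix}\nu_s^2+e&-\nu_s\nu_\theta\\-\nu_s\nu_\theta&\nu_\theta^2\end{pmatrix}\ge0 .\qedhere
\]
\end{proof}

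For almost every $\theta$, let $\mu_\theta$ be the measure $r^2|\nabla\theta|\,d\mathcal H^{n-1}$ on the corresponding level set in $M_0$. Finally put
\[
\mathcal A=\frac1{2\pi}\int|\nabla\theta|^2\,dm,\qquad \ell(u)=\int u\,r|\nabla\theta|^2\,dA .
\]
No component of $M$ is a great sphere, since great spheres meet $\{r=1\}$. By analyticity, $d\theta$ does not vanish on any open subset of $M_0$. In particular $\mathcal A>0$.

\section{The interaction inequality}\label{sec:pair}

\begin{definition}\label{def:barrier}
A \emph{barrier} on $I$ is a concave function $g$ on $\{y_0\le y\le\ty\}$, smooth up to the boundary, with the following properties.
\begin{enumerate}
\item[(G0)] $g>0$ for $y<\ty$, while $g=0$ and $g_{\ty}>0$ for $y=\ty$. For bounded $y$ and $\ty\to\infty$ we have $\partial_y^i\partial_{\ty}^j\log g=O(\ty^{-j})$ whenever $1\le i+j\le2$.
\item[(G1)] There is a continuous function $W\ge0$, the \emph{weight} of $g$, such that
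\[
(P(y)-y)\,g_y+(P(\ty)-\ty)\,g_{\ty}+g\le-Wg .
\]
\item[(G2)] $g_{yy}\le\kappa(y)\,g_y$ and $g_{\ty\ty}\le\kappa(\ty)\,g_{\ty}$.
\end{enumerate}
We extend $g$ and $W$ symmetrically to $I\times I$.
\end{definition}

\begin{proposition}\label{prop:pair}
Suppose that $I$ carries a barrier with weight $W$; if $e\equiv0$ on $M$, condition {\rm(G2)} may be omitted. Let $u=\varphi(z_2)$, with $\varphi$ smooth and vanishing near $0$, and let $v=u/r$. Then
\begin{equation}\label{eq:pair}
Q(u)\ \ge\ \frac1{2\mathcal A}\int_0^{2\pi}\!\!\iint W\bigl(y(p),y(q)\bigr)\bigl(v(p)-v(q)\bigr)^2\,d\mu_\theta(p)\,d\mu_\theta(q)\,d\theta\ -\ \frac{\ell(u)^2}{2\pi\mathcal A}.
\end{equation}
\end{proposition}

\begin{proof}
We regard $v$ as a smooth compactly supported function on $\bS^1\times I$.

\emph{Step 1: conservation laws.} Push forward by $(\theta,y)$ the measures with densities
\[
|\nabla\theta|^2,\qquad\nabla\theta\cdot\nabla y,\qquad|\nabla y|^2,\qquad\varepsilon,\qquad Ly
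\]
with respect to $m$, and call the results $a$, $j$, $h$, $\eta$, $\mathsf f$. By \eqref{eq:polar} and Lemma \ref{lem:motion}, in the sense of distributions,
\begin{equation}\label{eq:laws}
\partial_\theta a+\partial_yj=0,\qquad\partial_\theta j+\partial_yh=\mathsf f=(P-y)a-\kappa\eta,\qquad
\begin{pmatrix}a&j\\j&h-\eta\end{pmatrix}\ge0 .
\end{equation}
Test functions need not vanish at $y_0$, since $M$ has no boundary.

Convolve all five measures in $\theta$ with a nonnegative approximate identity. The relations \eqref{eq:laws} persist, because their coefficients depend only on $y$. We now have measures on $I$ depending smoothly on $\theta$, for which we keep the same names. Until Step 5, $Q(u)$ and $\ell(u)$ denote the quantities computed from the smoothed measures:
\[
Q(u)=\int_0^{2\pi}\!Q_\theta\,d\theta,\qquad Q_\theta=\int_I\bigl(av_\theta^2+2jv_\theta v_y+hv_y^2-av^2\bigr),\qquad
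\ell(u)=\int_0^{2\pi}\!\!\int_Iva\,d\theta .
\]

Let $\langle y\rangle=1+|y|$. Before smoothing, each of $a$, $|j|/\langle y\rangle$, $h/\langle y\rangle^2$ and $|\mathsf f|/\langle y\rangle$ is dominated by a multiple of the push-forward of $dA$. After smoothing they therefore have finite mass on $I$, uniformly in $\theta$. The first law in \eqref{eq:laws}, tested with a cut-off $\zeta(y/R)$ as $R\to\infty$, shows that $\int_Ia=\mathcal A$ for every $\theta$. It also shows that the mean $\bar v(\theta)=\mathcal A^{-1}\int_Iva$ satisfies
\begin{equation}\label{eq:mean}
\mathcal A\,\bar v'=\int_I(av_\theta+jv_y).
\end{equation}

\emph{Step 2: doubling the variables.} A tilde will denote evaluation at $(\theta,\ty)$. Consider the symmetric matrix of measures on $I\times I$, with rows and columns indexed by $(\theta,y,\ty)$,
\[
\cM=\begin{pmatrix}a\tilde a&j\tilde a&a\tilde\jmath\\ j\tilde a&h\tilde a&j\tilde\jmath\\ a\tilde\jmath&j\tilde\jmath&a\tilde h\end{pmatrix}.
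\]
In pointwise statements, measures are replaced by their densities with respect to a common dominating measure and its square. Where $a,\tilde a>0$,
\[
\cM(\xi,\xi)=a\tilde a\Bigl(\xi_0+\frac ja\xi_1+\frac{\tilde\jmath}{\tilde a}\xi_2\Bigr)^2+\tilde a\Bigl(h-\frac{j^2}a\Bigr)\xi_1^2+a\Bigl(\tilde h-\frac{\tilde\jmath^2}{\tilde a}\Bigr)\xi_2^2 .
\]
By \eqref{eq:laws}, and by continuity when $a\tilde a=0$, it follows that
\begin{equation}\label{eq:Mpos}
\cM(\xi,\xi)\ge\eta\tilde a\,\xi_1^2+a\tilde\eta\,\xi_2^2 .
\end{equation}
Let $w=v-\tilde v$, and let $D$ be the gradient in $(\theta,y,\ty)$. Expanding and using \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:split}
2\mathcal A\,Q_\theta=\iint_{I\times I}\bigl(\cM(Dw,Dw)-w^2a\tilde a\bigr)+2\mathcal A^2\bigl(\bar v'^2-\bar v^2\bigr).
\end{equation}

\emph{Step 3: the interaction identity.} Put $\chi=w^2g_y/g$ and $\tilde\chi=w^2g_{\ty}/g$. These functions are $C^1$ across the diagonal. Indeed, $w=(y-\ty)b$ with $b$ smooth, and by (G0) $g=|y-\ty|\gamma$ with $\gamma$ positive and smooth up to the diagonal from each side. Hence
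\[
\chi=b^2(y-\ty)+b^2(y-\ty)^2\gamma_y/\gamma ,
\]
and similarly for $\tilde\chi$. Apply the second law in \eqref{eq:laws} in the variable $y$ and the first law in the variable $\ty$. This gives
\[
\frac d{d\theta}\iint\chi\,j\tilde a=\iint\bigl(\chi_\theta\,j\tilde a+\chi_y\,h\tilde a+\chi_{\ty}\,j\tilde\jmath+\chi\,\mathsf f\tilde a\bigr).
\]
There is no contribution from infinity. By (G0) and the compact support of $v$, the quantity
\[
\langle y\rangle\bigl(|\chi|+|\chi_\theta|\bigr)+\langle y\rangle^2|\chi_y|+\langle y\rangle\langle\ty\rangle|\chi_{\ty}|
\]
is bounded, so the errors caused by cut-offs $\zeta(y/R)\zeta(\ty/R)$ tend to zero by dominated convergence. Add the symmetric identity for $\tilde\chi$ and integrate over $\theta\in\bS^1$. We find
\begin{equation}\label{eq:null}
\int_0^{2\pi}\!\!\iint\mathcal D\;d\theta=0,\qquad
\mathcal D:=\cM\cdot D(0,\chi,\tilde\chi)+\chi\,\mathsf f\tilde a+\tilde\chi\,a\tilde{\mathsf f},
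\end{equation}
where the dot is the contraction of matrices.

\emph{Step 4: Picone's identity.} Off the diagonal, $(0,\chi,\tilde\chi)=w^2D\log g$. Writing $\omega=Dw-wD\log g$, we have
\begin{equation}\label{eq:picone}
\cM(Dw,Dw)=\cM(\omega,\omega)+\mathcal D-\frac{w^2}g\Bigl(\cM\cdot D^2g+g_y\,\mathsf f\tilde a+g_{\ty}\,a\tilde{\mathsf f}\Bigr).
\end{equation}
Since $D^2g\le0$, \eqref{eq:Mpos} gives $\cM\cdot D^2g\le\eta\tilde a\,g_{yy}+a\tilde\eta\,g_{\ty\ty}$. The last bracket in \eqref{eq:picone} is therefore at most
\[
\eta\tilde a\,(g_{yy}-\kappa g_y)+a\tilde\eta\,(g_{\ty\ty}-\tilde\kappa g_{\ty})+a\tilde a\bigl((P-y)g_y+(\tilde P-\ty)g_{\ty}\bigr).
\]
By (G1), together with (G2) or $\eta=0$, this is at most $-(1+W)g\,a\tilde a$. Thus
\begin{equation}\label{eq:pointwise}
\cM(Dw,Dw)-w^2a\tilde a\ \ge\ \mathcal D+Ww^2a\tilde a .
\end{equation}
On the diagonal, which may carry mass, \eqref{eq:pointwise} holds with equality: there $w=0$, and both sides equal $v_y^2(h\tilde a+a\tilde h-2j\tilde\jmath)$.

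\emph{Step 5: conclusion.} Wirtinger's inequality gives
\[
\int_0^{2\pi}(\bar v'^2-\bar v^2)\,d\theta\ge-\frac1{2\pi}\Bigl(\int_0^{2\pi}\bar v\,d\theta\Bigr)^2=-\frac{\ell(u)^2}{2\pi\mathcal A^2}.
\]
Together with \eqref{eq:split}, \eqref{eq:null} and \eqref{eq:pointwise}, this proves
\[
Q(u)\ge\frac1{2\mathcal A}\int_0^{2\pi}\!\!\iint Ww^2a\tilde a\;d\theta-\frac{\ell(u)^2}{2\pi\mathcal A}
\]
for the smoothed measures. Now remove the smoothing. The quantities $Q(u)$ and $\ell(u)$ converge to their original values. By the coarea formula and Lebesgue's differentiation theorem, for almost every $\theta$ the measure $a$ converges vaguely to the push-forward of $\mu_\theta$ by $y$. Fatou's lemma yields \eqref{eq:pair}.
\end{proof}

\section{A barrier in the three-sphere}\label{sec:barrier}

For $n=2$ the functions \eqref{eq:yP} are
\[
y=\frac1r-\artanh r,\qquad P=\frac r{1-r^2}-\artanh r>0,\qquad\kappa=2r^3 .
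\]
Take $r_0=\frac45$. Then $y_0=\frac54-\log3>\frac18$.

\begin{lemma}\label{lem:barrier}
The function $g(y,\ty)=\ty-y^{3/2}\,\ty^{-1/2}$ is a barrier on $[y_0,\infty)$, with a weight $W$ that is positive everywhere.
\end{lemma}

\begin{proof}
Put $q=y/\ty\in(0,1]$. Then $g=\ty(1-q^{3/2})$ is homogeneous of degree one, and it is concave because $1-q^{3/2}$ is. We have
\[
g_y=-\tfrac32q^{1/2},\qquad g_{\ty}=1+\tfrac12q^{3/2},\qquad g_{yy}=\frac{g_y}{2y},
\]
and (G0) is immediate.

\emph{Condition {\rm(G2)}.} The second inequality holds because $g_{\ty\ty}\le0<g_{\ty}$. Since $g_y<0$, the first is equivalent to $2\kappa y\le1$. As $\artanh r\ge r$,
\[
2\kappa y=4r^2(1-r\artanh r)\le4r^2(1-r^2)\le1 .
\]

\emph{Condition {\rm(G1)}.} By Euler's relation the left side of (G1) equals
\[
Z=g_yP(y)+g_{\ty}P(\ty)=\tfrac32q^{1/2}\bigl(e^{H(\ty)}-e^{H(y)}\bigr),
\]
where, for fixed $y$,
\[
H(\ty)=\log P(\ty)+\log\frac{2+q^{3/2}}{3q^{1/2}} .
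\]
We claim that $H'(\ty)<0$ for all $\ty\ge y$. Using $\artanh r\ge r$ again, we get $(1-r^2)P\le r^3$. So \eqref{eq:derivs} gives $-d\log P/dy\ge2r$. If $\tilde r$ is the radius corresponding to $\ty$, then
\[
\ty H'(\ty)\le-2\tilde r\ty+\frac{1-q^{3/2}}{2+q^{3/2}}\le-2\tilde r\ty+\min\Bigl\{\frac12,\ \frac34(1-q)\Bigr\}.
\]
If $\tilde r\le\frac34$, then
\[
2\tilde r\ty=2(1-\tilde r\artanh\tilde r)\ge2-\tfrac34\log7>\tfrac12 .
\]
If $\tilde r\ge\frac34$, we use $q\ge y_0/\ty$ and $2\ty+y_0/\ty\ge2\sqrt{2y_0}>1$ to obtain
\[
2\tilde r\ty\ge\tfrac32\ty>\tfrac34\bigl(1-y_0/\ty\bigr)\ge\tfrac34(1-q).
\]
This proves the claim. So $Z<0$ for $y<\ty$, and on the diagonal both $Z$ and $g$ vanish to exactly first order. Hence $W=-Z/g$ is continuous and positive.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec:proof}

\begin{proof}[Proof of Theorem B]
Apply Proposition \ref{prop:pair} with the barrier of Lemma \ref{lem:barrier} and $\ell(u)=0$.
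\end{proof}

\begin{proof}[Proof of Theorem A]
The statement is classical for the Clifford torus, so we may assume that Lemma \ref{lem:graph} applies. Then $\Sigma\cap\{z_2=0\}$ is finite. Let $\mathcal C$ be the space of smooth $\cG_k$-invariant functions on $\Sigma$ which vanish near this finite set. Points have zero capacity, so $\mathcal C$ is dense in the space of invariant $H^1$ functions. By Lemma \ref{lem:graph}, each element of $\mathcal C$ has the form $\varphi(z_2)$, and since $z_2$ is injective on $F$ we can take $\varphi$ to vanish near $0$. Thus \eqref{eq:pair} holds on $\mathcal C$, with $W>0$. In particular
\begin{equation}\label{eq:hyperplane}
Q\ge0\quad\text{on }\mathcal C\cap\ker\ell .
\end{equation}

Suppose that $\lambda_1(\Sigma)<2$, and let $u$ be a first eigenfunction. It is orthogonal to the linear functions, so it is invariant by Lemma \ref{lem:reflection}. The form $Q$ is negative definite on the span of $1$ and $u$. By density it is negative definite on some two-dimensional subspace of $\mathcal C$. This subspace meets $\ker\ell$ nontrivially, contradicting \eqref{eq:hyperplane}. Hence $\lambda_1(\Sigma)=2$.

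Now let $u$ be an eigenfunction with eigenvalue $2$ which is orthogonal to the linear functions. It is invariant by Lemma \ref{lem:reflection}. Choose $u_i\in\mathcal C$ converging to $u$ in $H^1$, and fix $\phi\in\mathcal C$ with $Q(\phi)<0$. By \eqref{eq:hyperplane}, $\ell(\phi)\ne0$. With $c_i=\ell(u_i)/\ell(\phi)$ we have
\[
0\le Q(u_i-c_i\phi)=Q(u_i)-2c_iQ(u_i,\phi)+c_i^2Q(\phi).
\]
Since $Q(u_i)\to0$ and $Q(u_i,\phi)\to0$, this forces $c_i\to0$. So $u_i-c_i\phi\to u$ and $Q(u_i-c_i\phi)\to0$. Apply \eqref{eq:pair} to $u_i-c_i\phi$, pass to a subsequence converging almost everywhere, and use Fatou's lemma. It follows that, for almost every $\theta$, the function $u/r$ is $\mu_\theta$-almost everywhere constant.

Near a point where $r>0$ and $d\theta\ne0$ we therefore have $u=r\beta(\theta)$ for a smooth function $\beta$. By \eqref{eq:polar} and \eqref{eq:ground},
\[
0=(\Delta+2)u=r|\nabla\theta|^2(\beta''+\beta).
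\]
So $u$ agrees with a linear function on an open set, and hence on $\Sigma$ by unique continuation. Being orthogonal to the linear functions, it is zero. Finally, the four coordinate functions are linearly independent on $\Sigma$, which is not a great sphere.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $e\equiv0$ and $r\le r_0$ for some $r_0<1$. Along a profile curve parametrised by arclength, the quantity $\rho^{n-1}r^2\dot\theta$ is constant by \eqref{eq:polar}. It is not zero, since otherwise the curve would run along a diameter and would not close up. Thus $r>0$ on $M$.

The function $g=\ty-y$ is concave and satisfies (G0). The left side of (G1) is $P(\ty)-P(y)$, which is nonpositive by \eqref{eq:derivs}, so (G1) holds with $W=0$. Proposition \ref{prop:pair} shows that $Q\ge0$ on the kernel of $\ell$ in the space of smooth functions of $z_2$.

Write $u=u_0+u_1$, where $u_0$ is the average of $u$ over $O(n)$. Then $Q(u)=Q(u_0)+Q(u_1)$. On $M$ the function $u_0$ is a smooth function of $z_2$ with zero mean, so $Q(u_0,1)=0$. As $\ell(1)>0$, we can choose a constant $c$ with $\ell(u_0-c)=0$. Then
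\[
Q(u_0)=Q(u_0-c)+nc^2|M|\ge0 .
\]
The function $u_1$ has zero mean on each orbit, and the orbits are spheres of radius $\rho$. The equation $\Delta z_1+nz_1=0$ gives $(\Delta+n)\rho=(n-1)/\rho$. With $t$ the arclength of the profile curves,
\[
Q(u_1)\ge\int_M\Bigl(|\partial_tu_1|^2+\Bigl(\frac{n-1}{\rho^2}-n\Bigr)u_1^2\Bigr)=\int_M\rho^2\,\bigl|\partial_t(u_1/\rho)\bigr|^2\ge0 .\qedhere
\]
\end{proof}

\section{The stacked Clifford tori}\label{sec:wiygul}

For integers $N\ge2$, $1\le k\le l$ and all large $m$, Wiygul \cite{Wiygul} constructs a closed embedded minimal surface $\Sigma$ made of $N$ tori close to the Clifford torus and joined by small necks. The case $N=2$, $k=l$ goes back to Kapouleas and Yang \cite{KY}. Use the coordinates
\[
(z_1,z_2)=\bigl(e^{i\sqrt2\,\mathrm x}\sin(\mathrm z+\tfrac\pi4),\ e^{i\sqrt2\,\mathrm y}\cos(\mathrm z+\tfrac\pi4)\bigr),
\]
and put $X=\pi/(\sqrt2\,km)$. We need the following facts from \cite[\S2, \S4, Theorem 6.50]{Wiygul}, which are also summarised in \cite[\S3]{Pigazzini}. Constants may depend on $N$, $k$ and $l$.

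\begin{enumerate}
\item[(W1)] $\Sigma$ is an equivariant normal graph over a $\cG_{km}$-invariant initial surface. The mirrors are $\{\mathrm x\in X\mathbb Z\}$.
\item[(W2)] The necks of the initial surface between the $i$-th and $(i+1)$-st tori are Euclidean catenoids in these coordinates. They have vertical axes lying in $\{\mathrm x\in(i-1)X+2X\mathbb Z\}$, and they extend to the distance $1/(10lm)$ from their axes. All waist radii are comparable to a number $\tau\le Ce^{-cm^2}$. The rest of the initial surface consists of horizontal graphs of $C^2$ norm $O(m^4\tau)$.
\item[(W3)] For some $\gamma\in(0,1)$, the graphing function $\phi$ satisfies
\[
|\phi|+\varrho|\nabla\phi|+\varrho^2|\nabla^2\phi|\le C\tau(m\varrho)^\gamma .
\]
Here $\varrho$ is the distance to the axis of the neck on each neck, and is comparable to $1/m$ elsewhere.
\end{enumerate}

\begin{corollary}\label{cor:wiygul}
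For all sufficiently large $m$, Wiygul's surfaces have $\lambda_1=2$, and their first eigenspace is spanned by the coordinate functions.
\end{corollary}

\begin{proof}
Hypothesis (ii) of Theorem A is clear. For (i) it suffices to show that the Jacobi field $\psi=\langle\partial_{\mathrm x},\nu\rangle$ has no zero in the interior of $F=\Sigma\cap\{0\le\mathrm x\le X\}$. Its sign is that of the $\mathrm x$-component $n_{\mathrm x}$ of the Euclidean unit normal in the above coordinates.

Let $\vartheta$ be the polar angle about the axis of a neck of waist $\tau_i$. On the catenoid, $n_{\mathrm x}=\pm(\tau_i/\varrho)\cos\vartheta$. By (W3), on $\Sigma$ this function and its $\vartheta$-derivative are changed by at most $C(\tau/\varrho)(m\varrho)^\gamma$. Both the original and the perturbed function vanish on the mirror $\cos\vartheta=0$. The change is therefore at most $C(\tau/\varrho)(m\varrho)^\gamma|\cos\vartheta|$. So for a small fixed $\delta>0$, the function $\psi$ has the sign of the catenoidal term on the part $\{\varrho\le\delta/m\}$ of each half-neck in $F$.

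The remainder of $F$ consists of $N$ almost flat sheets lying over the strip $0\le\mathrm x\le X$. On them $|A|$ is bounded uniformly in $m$, while the first Dirichlet eigenvalue of the Laplacian is at least $cm^2$. The Jacobi operator thus satisfies the maximum principle on each sheet when $m$ is large.

Fix a sheet. By (W2), the necks leading down from it are centred on one wall of the strip, and those leading up are centred on the other. Near a neck of either kind, the height of the sheet increases in the direction from the first wall to the second. So $\psi$ has one and the same sign on all the neck boundaries of the sheet, and it vanishes on the walls. By the maximum principle it has no zero in the interior of the sheet. Hence $\psi$ does not vanish in the interior of $F$, and $F$ is stable.
\end{proof}

The size of $m$ is used only to verify (i) and (ii). The spectral estimate itself does not depend on $N$, $k$, $l$ or $m$.

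\section{The scope of the method}\label{sec:remarks}

\subsection{The constant four}
For $n=2$, the weight on the diagonal is $W=-dP/dy=2r^4/\rho^2$. On the Clifford torus $W=1$ and $|\nabla\theta|^2=2$. For functions which vary only between nearby layers, \eqref{eq:pair} thus corresponds to the eigenvalue $(1+W)|\nabla\theta|^2=4$. This is the limiting value computed in \cite{Pigazzini}. The number of layers does not enter, because the interaction identity sums over all pairs of layers rather than over neighbouring ones.

\subsection{The distance from the axis}
We have not optimised the number $\frac45$, but for $n=2$ there is no barrier on the whole line $I=\bR$. A nonnegative concave function is constant along every line contained in its domain, so such a barrier would have the form $g=G(\ty-y)$. Letting $y\to\infty$ in (G1) gives $G(t)\le tG'(t)$. Since $G$ is concave and $G(0)=0$, it is then linear, which contradicts (G2). Removing hypothesis (ii) therefore requires an additional idea. Theorem C shows that the only obstacle is the term $\kappa\varepsilon$ in \eqref{eq:motion}.

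\begin{problem}
Does the conclusion of Theorem B hold for every closed immersed minimal surface in $\bS^3$, without the restriction $r\le\frac45$?
\end{problem}

\end{document}
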